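\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\ep}{\epsilon}
\numberwithin{equation}{section}

\begin{document}
\title{On the classification of generalized universal irrational rotation algebras with arbitrary zero sets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We classify all generalized universal irrational rotation $C^*$-algebras $A_{\theta,\gamma}$ up to isomorphism and up to Morita equivalence. This removes the simplicity hypothesis from the classification of Fang, Jiang, Lin and Xu. We show that the ordinary Elliott invariant is complete for the whole family, and we give explicit criteria in terms of $\theta$ and the returns of the rotation to the zero set $Y$ of $\gamma$. We prove that $A_{\theta,\gamma}$ is an $A\T$-algebra of real rank zero if and only if $Y$ is nowhere dense, and that this is also exactly when the algebra determines $\pm\theta$. For some Cantor sets $Y$ it even determines $Y$ up to an isometry of the circle. Completeness of the Elliott invariant fails if rational angles are allowed.
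\end{abstract}

\section{Introduction}

By the work of Rieffel \cite{Ri} and of Pimsner and Voiculescu \cite{PV}, the irrational rotation algebra $A_\theta$ determines $\pm\theta$ modulo $\Z$. Elliott and Evans \cite{EE} proved that it is an $A\T$-algebra of real rank zero. Fang, Jiang, Lin and Xu \cite{FJLX} placed $A_\theta$ in a larger family. For an irrational number $\theta$ and a continuous function $\gamma\ge0$ on the circle, let $A_{\theta,\gamma}$ be the universal $C^*$-algebra generated by a unitary $w$ and an element $X$ such that
\begin{equation}\label{rel}
X^*X=\gamma(w),\qquad XX^*=\gamma(e^{-2\pi i\theta}w),\qquad Xw=e^{-2\pi i\theta}wX .
\end{equation}
We write the circle additively, $\T=\R/\Z$, and denote by $Y\subset\T$ the zero set of $\gamma$. It is proved in \cite{FJLX} that $A_{\theta,\gamma}$ is simple precisely when no orbit of the rotation meets $Y$ twice. Under this hypothesis, $A_{\theta,\gamma}$ is an $A\T$-algebra of real rank zero, and for $Y\neq\emptyset$ it is classified by $\pm\theta$ and the group $C(Y,\Z)/\Z$ \cite[Theorems 7.4 and 7.6]{FJLX}.

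These algebras are orbit-breaking subalgebras in the sense of Putnam \cite{Pu}. The case in which $Y$ meets each orbit at most once has since been developed for general minimal homeomorphisms (see \cite{Ph,DPS}). When $Y$ has interior points, recursive subhomogeneous decompositions are known (see \cite{LP,FJS}). A different family of non-simple algebras attached to the circle, coming from Denjoy homeomorphisms, was classified in \cite{PSS} (see also \cite{Be}). We know of no earlier classification of the non-simple algebras $A_{\theta,\gamma}$. For $Y\ne\emptyset$ they are inductive limits of one-dimensional noncommutative CW complexes. However, $K_1\neq0$, so Robert's theorem \cite{Rob} does not apply. Moreover, such limits need not be $A\T$-algebras even if they have real rank zero and torsion free $K_1$ \cite{AEGL}.

In this paper $\gamma$ is arbitrary. Our first result (Corollary \ref{dichotomy}) is that the following conditions are equivalent:
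\begin{enumerate}
\item $Y$ is nowhere dense;
\item $A_{\theta,\gamma}$ has real rank zero;
\item $A_{\theta,\gamma}$ is an $A\T$-algebra and $\gamma\neq0$;
\item the isomorphism class of $A_{\theta,\gamma}$ determines $\pm\theta$ modulo $\Z$.
\end{enumerate}
Note that $Y$ may have positive measure here.

The classification is expressed in terms of the pieces into which $Y$ cuts the orbits. If $y\in Y$ first returns to $Y$ at time $n\geq 1$, we call $e=\{y+\theta,\dots,y+n\theta\}$ a \emph{segment} of length $n$. Let $E$ be the set of segments. Each continuous lift $F:Y\to\R$ of the inclusion $Y\subset\R/\Z$ defines a \emph{winding function}
\[
c_F:E\to\Z,\qquad c_F(e)=F(y)+n\theta-F(y+n\theta).
\]
Let $\W$ be the set of winding functions. Let $d\in\{0,1,\dots,\infty\}$ be the supremum of the sizes of the partitions of $Y$ into nonempty relatively clopen sets such that no orbit meets two of them.

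If $Y$ has interior points, a Hausdorff limit of segments is a finite union of segments. A bijection $h$ between two such sets of segments is called \emph{continuous} if $e_j\to e^1\cup\dots\cup e^r$ implies $h(e_j)\to h(e^1)\cup\dots\cup h(e^r)$. It is \emph{bicontinuous} if $h^{-1}$ is continuous too.

After reflecting the circle, we may assume that all angles lie in $(0,1/2)$. Our main result (Theorem \ref{main}) says that $A_{\theta_1,\gamma_1}\cong A_{\theta_2,\gamma_2}$ if and only if their Elliott invariants are isomorphic, and that this happens exactly in the following two cases:
\begin{enumerate}
\item[(a)] $Y_1$ and $Y_2$ are nowhere dense, $\theta_1=\theta_2$, $d_1=d_2$, and there is a length preserving bijection $h:E_1\to E_2$ with $\W_2\circ h=\W_1$;
\item[(b)] $Y_1$ and $Y_2$ have interior points, and there is a length preserving bicontinuous bijection $h:E_1\to E_2$.
\end{enumerate}
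The simple case is $E=\emptyset$. Then $d$ is the number of points of $Y$, and (a) reduces to the criterion of \cite{FJLX}. For an arbitrary finite zero set, the invariants are $\theta$, the number of zeros, and the list of lengths of the segments. Theorem \ref{morita} gives the classification up to Morita equivalence.

In section 2 we describe the finite dimensional representations and give two concrete models. In section 3 we compute the ordered $K$-groups. In section 4 we construct explicit circle subalgebras when $Y$ is nowhere dense. This construction uses no classification theory, so it also gives an elementary proof of \cite[Theorem 7.4]{FJLX} for $Y\ne\emptyset$. In section 5 we treat zero sets with interior points, where the isomorphisms are built by hand. The classification theorems are proved in section 6. In section 7 we show that the winding functions are needed, that the algebra can determine $Y$ up to an isometry, and that the main theorem does not extend to rational angles.

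\section{Segments and finite dimensional representations}

Let $\theta\in(0,1)$ be irrational. We represent $A_\theta=C(\T)\rtimes\Z$ faithfully on $\ell^2(\T)$, taken with counting measure, by $f\delta_x=f(x)\delta_x$ and $u\delta_x=\delta_{x+\theta}$. By \cite[Theorem 2.5]{FJLX}, the assignments $X=u\gamma^{1/2}$ and $w(x)=e^{2\pi ix}$ identify $A_{\theta,\gamma}$ with
\[
A_Y=A_{\theta,Y}=C^*\big(C(\T),\,uC_0(\T\setminus Y)\big).
\]
We denote by $\tau$ the restriction of the faithful trace of $A_\theta$. By \cite[Proposition 2.1]{FJLX}, the faithful conditional expectation onto $C(\T)$ is a pointwise limit of averages of the maps ${\rm Ad}\,w^j$. Hence every nonzero ideal of $A_Y$ contains $C_0(J)$ for some open arc $J$.

The permutations $x\mapsto x+a$, $x\mapsto\theta-x$ and $x\mapsto-x$ of $\T$ implement isomorphisms
\begin{equation}\label{sym}
A_{\theta,Y}\cong A_{\theta,Y+a},\qquad A_{\theta,Y}\cong A_{\theta,-Y},\qquad A_{\theta,Y}\cong A_{1-\theta,-Y}.
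\end{equation}

Let $\sim$ be the equivalence relation on $\T$ generated by $x\sim x+\theta$ for $x\notin Y$. The sets $D_k=\{x:x\sim x+k\theta\}$ are open, and
\begin{equation}\label{span}
A_Y=\overline{\rm span}\,\{u^kf:\ k\in\Z,\ f\in C_0(D_k)\}.
\end{equation}
Indeed, the right side is a $C^*$-algebra containing the generators. Conversely, for $k>0$ we have $X^k=u^k\gamma_k$, where $\gamma_k\in C(\T)$ vanishes exactly off $D_k$, and the case $k<0$ follows by taking adjoints.

\begin{Definition}
A \emph{string} is a set $\sigma=\{y+\theta,\dots,y+n\theta\}$ with $n\ge1$ and $y,\,y+n\theta\in Y$. We put $\sigma^-=y$, $\sigma^+=y+n\theta$ and $|\sigma|=n$. For a function $f$ on $Y$ we put $\partial f(\sigma)=f(\sigma^+)-f(\sigma^-)$. We write $\sigma_j\to\sigma$ if $|\sigma_j|=|\sigma|$ for large $j$ and $\sigma_j^-\to\sigma^-$.
\end{Definition}

The segments are the minimal strings, and also the finite classes of $\sim$. Every string is the disjoint union of the segments it contains. The strings of length $n$ form a compact space, which we identify with $Y\cap(Y-n\theta)$. In particular, for strings of bounded length our convergence is Hausdorff convergence.

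For a string $\sigma$, let $\pi_\sigma$ be the restriction of $A_Y$ to $\ell^2(\sigma)$. We identify $\ell^2(\sigma)$ with $\C^{|\sigma|}$ by listing the points in the order of the orbit. By (\ref{span}), $\sigma_j\to\sigma$ implies $\pi_{\sigma_j}(a)\to\pi_\sigma(a)$ for all $a\in A_Y$.

\begin{Lemma}\label{reps}
The representations $\pi_e$, $e\in E$, form a complete list of the inequivalent finite dimensional irreducible representations of $A_Y$. If $Y$ has interior points, then the segments have bounded length, they cover $\T$, and $A_Y$ has no other irreducible representations.
\end{Lemma}

\begin{proof}
The algebra $\pi_e(A_Y)$ contains the diagonal matrices and a weighted shift with nonzero weights, so $\pi_e$ is irreducible. Its restriction to $C(\T)$ determines $e$.

Let $\pi$ be finite dimensional and irreducible, and let $H_x$ be the eigenspace of $\pi(C(\T))$ belonging to $x\in\T$. By (\ref{rel}), $\pi(X)$ vanishes on $H_x$ if $x\in Y$. Otherwise it restricts to $\gamma(x)^{1/2}$ times a unitary from $H_x$ onto $H_{x+\theta}$. So a class on which $H_x\ne0$ is a segment $e$, and a vector in $H_{e^-+\theta}$ generates a copy of $\pi_e$.

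If $Y$ has interior points, minimality of the rotation gives $L$ such that any $L$ consecutive points of an orbit include a point of $Y$. All classes then have at most $L$ points. Thus $A_Y$ has a faithful family of representations of dimension at most $L$, and so all its irreducible representations have dimension at most $L$.
\end{proof}

The next two lemmas are forms of the known recursive subhomogeneous description \cite{LP}. We prove the versions that we need.

\begin{Lemma}\label{fields}
Suppose that $Y$ has interior points, and let $H$ be a Hilbert space. Then $\bigoplus_e\pi_e\otimes{\rm id}$ identifies $A_Y\otimes\K(H)$ with the algebra of all families $b_e\in\K(\ell^2(e)\otimes H)$, $e\in E$, such that
\begin{equation}\label{cont}
e_j\to\sigma\quad\Longrightarrow\quad b_{e_j}\to b_\sigma:=\bigoplus_{e\subset\sigma}b_e\quad\text{in norm}.
\end{equation}
\end{Lemma}

\begin{proof}
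Only surjectivity needs proof. Given such a family, let $b_k(x)\in\K(H)$ be the $(x+k\theta,x)$ entry of $\bigoplus_eb_e$. Then $b_k$ vanishes off $D_k$, and $D_k=\emptyset$ for large $|k|$. By (\ref{span}) it suffices to show that $b_k$ is continuous.

Let $x_j\to x$. Passing to a subsequence, we may assume that the segments $e_j\ni x_j$ converge to a string $\sigma$ and that the position of $x_j$ in $e_j$ is constant. Then $x$ has the same position in $\sigma$. If $x+k\theta\in\sigma$, then $b_k(x_j)\to b_k(x)$ by (\ref{cont}). Otherwise $b_k(x_j)=0=b_k(x)$.
\end{proof}

Now let $U\neq\T$ be a nonempty finite union of nondegenerate closed arcs. Let $S$ be a finite union of $U$-segments which contains the boundaries of $U$ and of $U+\theta$. Such a set can be chosen as dense as we wish. For $s\in S$, let $s'$ be the next point of $S$ on the circle and let $I_s=(s,s')$. Each $I_s$ is contained in $U$ or disjoint from it. Put $S_*=\{s:I_s\cap U=\emptyset\}$.

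The rotation maps $\T\setminus(U\cup S)$ onto $\T\setminus((U+\theta)\cup S)$, and the components of both sets are among the arcs $I_s$. Hence
\[
s+\theta\in S\quad\text{and}\quad I_s+\theta=I_{s+\theta}\qquad(s\in S_*).
\]
These translations group the arcs into \emph{towers}. Choose increasing homeomorphisms $\lambda_s:[0,1]\to\overline{I_s}$ with $\lambda_{s+\theta}=\lambda_s+\theta$ for $s\in S_*$, and identify
\[
\ell^2(\T)=\ell^2[0,1)\otimes\ell^2(S),\qquad \delta_{\lambda_s(t)}=\delta_t\otimes\delta_s .
\]
Let $M_S=B(\ell^2(S))$, with matrix units $e_{r,s}$. Let $F_1\subset M_S$ be the block diagonal algebra of the partition of $S$ into segments. Let $F_2$ be the span of those $e_{r,s}$ for which $I_r$ and $I_s$ lie in the same tower. Define a unitary $V\in M_S$ by $V\delta_s=\delta_{s'}$.

\begin{Lemma}\label{model}
The algebras $F_1$ and $V^*F_1V$ are contained in $F_2$, and
\[
A_U=\{a\in C([0,1],F_2):\ a(0)\in F_1,\ a(1)=V^*a(0)V\}.
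\]
Given $a\in A_U$ and $\ep>0$, if $S$ is sufficiently dense then $\|a(t)-a(t')\|<\ep$ for all $t,t'$ and all choices of the $\lambda_s$.
\end{Lemma}

\begin{proof}
A function $f\in C(\T)$ acts as $t\mapsto{\rm diag}(f(\lambda_s(t)))$. If $f$ vanishes on $U$, then $uf$ acts as $t\mapsto\sum_{s\in S_*}f(\lambda_s(t))e_{s+\theta,s}$. These are continuous $F_2$-valued functions on $[0,1]$ which satisfy the boundary conditions. So $A_U$ is contained in the right side. By (\ref{span}) it contains $C_0((0,1),F_2)$, and by Lemma \ref{reps} evaluation at $0$ maps it onto $F_1$. This proves the equality and the two inclusions. The elements $a$ for which the last assertion holds for every $\ep$ form a $C^*$-algebra, and it contains the generators by uniform continuity.
\end{proof}

\section{Ordered $K$-groups of $A_{\theta,\gamma}$}

Let $r_\sigma:K_0(A_Y)\to\Z$ be the rank homomorphism induced by $\pi_\sigma$. The groups $K_i(A_Y)$ were computed in \cite[Theorem 6.7]{FJLX}. We also need the maps $r_\sigma$ and the order.

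We use Rieffel's projections \cite{Ri} (compare \cite[Section 5]{FJLX}). Suppose that $a\sim b=a+k\theta$ with $k\ne0$. Choose $\eta>0$ such that $[a-\eta,a+\eta]$ lies in $D_k$ and is disjoint from $[b-\eta,b+\eta]$. Let $f\in C(\T)$ rise linearly from $0$ to $1$ on the first of these arcs, fall linearly to $0$ on the second, and be locally constant elsewhere. Let $g=\sqrt{f-f^2}$ on the first arc and $g=0$ elsewhere. Then
\[
p_{a,b}=f+u^kg+gu^{-k}\in A_Y
\]
is a projection. Indeed, it is a rank one projection on the span of $\delta_{a+t}$ and $\delta_{b+t}$ for $|t|\le\eta$, and it is $0$ or $1$ on each remaining basis vector. Exactly one of the equivalent points $a+t$, $b+t$ lies in the positively oriented arc $[a,b)$. Therefore
\begin{equation}\label{rieffel}
\tau(p_{a,b})={\rm length}\,[a,b),\qquad r_\sigma(p_{a,b})=\#(\sigma\cap[a,b)).
\end{equation}

If $Y\ne\T$, we may assume by (\ref{sym}) that $Y\subset(0,1)$. In this section $F$ is the lift with values in $(0,1)$, and $c_F(\sigma)=|\sigma|\theta-\partial F(\sigma)$.

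\begin{Theorem}\label{K}
Suppose that $\emptyset\ne Y\subset(0,1)$. Then $K_1(A_Y)\cong\Z$, with generator $[w]$. There is an isomorphism
\[
K_0(A_Y)\cong G_Y:=(\Z+\Z\theta)\oplus C(Y,\Z)/\Z
\]
under which $[1]=(1,0)$ and, for $g=(m+k\theta,f)$, we have $\tau(g)=m+k\theta$ and
\begin{equation}\label{rank}
r_\sigma(g)=m|\sigma|+kc_F(\sigma)+\partial f(\sigma)=|\sigma|\tau(g)+\partial(f-kF)(\sigma).
\end{equation}
A nonzero element $g$ is positive if and only if $\tau(g)>0$ and $r_e(g)\ge0$ for all $e\in E$.
\end{Theorem}

\begin{proof}
First let $Y=U$ be as in Lemma \ref{model}. Evaluation at $0$ gives an exact sequence
\[
0\to K_0(A_U)\to K_0(F_1)\to K_0(F_2)\to K_1(A_U)\to0 .
\]
Its middle map is the difference of the maps induced by the two embeddings of $F_1$ in $F_2$. It sends $\sum_s\mu(s)[e_{s,s}]$ to $\sum_s\Delta\mu(s)[e_{s,s}]$, where $\Delta\mu(s)=\mu(s')-\mu(s)$. Equivalent projections over $F_2$ are homotopic, so an element of $K_0(A_U)$ is positive as soon as all its ranks are nonnegative.

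The group $K_0(F_2)$ is the quotient of $\Z^S$ by the elements $\delta_s-\delta_{s+\theta}$, $s\in S_*$. The range of $\Delta$ consists of the functions with sum zero. So $K_1(A_U)\cong\Z$, and it is generated by a unitary of $C(\T)$ which winds once on one arc $I_s$. Such a unitary has class $[w]$.

If $s\in S_*$ and $a\in I_s$, then $\Delta(1_{[a,a+\theta)}|_S)=\delta_s-\delta_{s+\theta}$. The kernel of $\Delta$ consists of the constants. By (\ref{rieffel}), $K_0(A_U)$ is therefore generated by $[1]$ and the classes $[p_{a,a+\theta}]$, $a\in[0,1)\setminus U$.

With braces denoting fractional parts, $1_{[a,a+\theta)}(x)=\theta+\{x-\theta-a\}-\{x-a\}$. Summing over $x\in\sigma$ gives
\[
r_\sigma(p_{a,a+\theta})=c_F(\sigma)+\partial\chi_a(\sigma),\qquad \chi_a=1_{(a,1)} .
\]
The elements $(1,0)$ and $(\theta,\chi_a)$ generate $G_U$. So the map $G_U\to\Z^E$ defined by the formula in (\ref{rank}) has the same range as the injective map $(r_e):K_0(A_U)\to\Z^E$.

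The former map is injective as well. Suppose that $(m+k\theta,f)$ is in its kernel. The formula is additive, so it vanishes on all strings. Taking long strings gives $m+k\theta=0$, that is, $m=k=0$. Then $f$ is constant on the intersection of $U$ with each orbit. Every orbit meets every component of $U$, so $f$ is constant. We obtain an isomorphism $K_0(A_U)\cong G_U$ with $[1]\mapsto(1,0)$ and $[p_{a,a+\theta}]\mapsto(\theta,\chi_a)$.

For general $Y$, let $U_i=\{x:{\rm dist}(x,Y)\le1/i\}$ with $i$ large. Then $A_Y$ is the closure of the increasing union of the $A_{U_i}$, and $G_Y=\varinjlim G_{U_i}$. The isomorphisms just obtained are compatible, as one sees on the generators. This gives the $K$-groups. The formulas for $\tau$ and $r_\sigma$ hold because they hold on the generators.

The conditions for positivity are necessary, since $\tau$ is faithful. Suppose that $g=(m+k\theta,f)$ satisfies them, and extend $f$ to a function in some $C(U_{i_0},\Z)$. Assume that for every $i\ge i_0$ there is a $U_i$-segment $e_i$ with $r_{e_i}(g)\le-1$. By (\ref{rank}), $|e_i|\tau(g)\le2\|f\|+|k|$. So a subsequence has constant length and converges to a $Y$-string $\sigma$, and (\ref{rank}) gives $r_\sigma(g)\le-1$. This is impossible, since $r_\sigma=\sum_{e\subset\sigma}r_e$. Hence $g$ is positive in some $K_0(A_{U_i})$.
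\end{proof}

\begin{Corollary}\label{onto}
For every $Y$ and every segment $e$, the map $r_e:K_0(A_Y)\to\Z$ is onto.
\end{Corollary}

\begin{proof}
If $Y=\T$, then $|e|=1$. So let $Y\subset(0,1)$. If $e^-$ and $e^+$ lie in different components of $Y$, then $\partial f(e)=1$ for some $f\in C(Y,\Z)$. Otherwise $Y$ contains the interval between them. Let $q$ be the greatest common divisor of $n=|e|$ and $c_F(e)$. The number $F(e^-)+(n\theta-c_F(e))/q$ lies in that interval and represents $e^-+(n/q)\theta$. Since $n$ is the first return time, $q=1$.
\end{proof}

\section{Nowhere dense zero sets}

A circle algebra is a finite direct sum of matrix algebras over $C(\T)$. We use two theorems of Elliott \cite{El} (see also \cite[Section 3.2]{Ror}), neither of which assumes simplicity.
\begin{enumerate}
\item[(E1)] A separable $C^*$-algebra is an $A\T$-algebra if each finite subset can be approximated arbitrarily well inside a homomorphic image of a circle algebra.
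\item[(E2)] Two $A\T$-algebras of real rank zero are isomorphic if there is an isomorphism of their graded groups $K_0\oplus K_1$ which preserves the graded dimension range. For an algebra $B$, this is the set of pairs $([p],[v+1-p])$, where $p\in B$ is a projection and $v$ is a unitary of $pBp$.
\end{enumerate}

In the next proof we join all the towers along one unbroken orbit, and then close up the resulting interval with a Rieffel projection. A projection equal to one near a given point is used in a related way in \cite[Theorem 3.4]{AGL}, where real rank zero is a hypothesis.

\begin{Theorem}\label{AT}
If $Y$ is nowhere dense, then $A_Y$ is an $A\T$-algebra of real rank zero.
\end{Theorem}

\begin{proof}
By \cite{EE} we may assume that $Y\ne\emptyset$. It suffices to approximate a finite subset $\mathcal F$ of $A_U$, where $U\supset Y$ is as in Lemma \ref{model}. Let $\ep>0$. Choose $S$ so dense that $\|a(t)-a(t')\|<\ep$ for $a\in\mathcal F$ and all $t,t'$.

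By Baire's theorem some orbit $O$ misses $Y$. It is dense, and it is a single class of the relation $\sim$ of $Y$. Choose $x_s\in O\cap I_s$ with $x_{s+\theta}=x_s+\theta$ for $s\in S_*$. Fix $s_0\in S$ and write $x_s=x_{s_0}+k_s\theta$. Choose an open arc $J\ni x_{s_0}$ so small that
\[
J\subset D_{k_s}\quad\text{and}\quad \overline J+k_s\theta\subset I_s\qquad(s\in S),
\]
where the sets $D_k$ refer to $Y$. Choose $\lambda_s$ so that it maps $[1/5,4/5]$ affinely onto $\overline J+k_s\theta$.

Let $B=\overline{C_0(J)A_YC_0(J)}$. It acts on $\ell^2(J)$, which we identify with $\ell^2(1/5,4/5)\subset\ell^2[0,1)$. For $b\in B$ we have $b\otimes e_{r,s}=u^{k_r}bu^{-k_s}$. Since $u^{k_s}C_0(J)\subset A_Y$, it follows that
\[
B\otimes M_S\subset A_Y .
\]
Choose points $y\in O\cap\lambda_{s_0}((1/5,2/5))$ and $z\in O\cap\lambda_{s_0}((3/5,4/5))$. For small $\eta$, the projection $p=p_{y,z}$ belongs to $B$ and acts as a unit on $C_0(2/5,3/5)$. Hence
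\[
Z=\C p+C_0(2/5,3/5)\subset B
\]
is isomorphic to $C(\T)$.

Choose a continuous path of unitaries $V_t\in M_S$ with $V_t=1$ for $t\le2/5$ and $V_t=V$ for $t\ge3/5$. Let $Q$ be the corresponding unitary on $\ell^2[0,1)\otimes\ell^2(S)$. Its entries are bounded continuous functions, which multiply $B$ into itself. So $Q^*(B\otimes M_S)Q=B\otimes M_S$.

For $x\in F_1$, let $\tilde x$ be the function which equals $x$ on $[0,2/5]$, equals $V^*xV$ on $[3/5,1]$, and is affine in between. By Lemma \ref{model}, $\tilde x\in A_U$. Moreover
\begin{equation}\label{tilde}
Q\tilde xQ^*-1\otimes x\in C_0(2/5,3/5)\otimes M_S .
\end{equation}
It follows that $Q^*(1\otimes F_1)Q\subset A_Y$. Therefore
\[
C=Q^*\big((1-p)\otimes F_1+Z\otimes M_S\big)Q\cong F_1\oplus C(\T,M_S)
\]
is a $C^*$-subalgebra of $A_Y$. By (\ref{tilde}), $\tilde x\in C$. Its two components are $x$ and the loop $t\mapsto V_t\tilde x(t)V_t^*$, $t\in[2/5,3/5]$.

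Let $a\in\mathcal F$ and $x=a(0)$. Each $\tilde x(t)$ is a convex combination of $a(0)$ and $a(1)$. So $\|a-\tilde x\|\le\ep$ and $\|\tilde x(t)-x\|\le\ep$. By (E1), $A_Y$ is an $A\T$-algebra.

Suppose that $a$ is self-adjoint. At every point of the loop, the $j$th eigenvalue is within $\ep$ of the $j$th eigenvalue of $x$. Self-adjoint matrices with a repeated eigenvalue form a set of codimension three. So, as in \cite{CE}, we can perturb the loop by less than $\ep$ to a self-adjoint loop with simple eigenvalues everywhere. Its eigenprojections are continuous on the circle. Replacing its eigenvalues by those of $x$, we obtain a self-adjoint element of $C$ with finite spectrum within $4\ep$ of $a$. Thus $A_Y$ has real rank zero.
\end{proof}

From now on we consider two pairs $(\theta_i,Y_i)$, $i=1,2$. We write $A_i$, $E_i$, $\W_i$, $d_i$ for the associated objects. For unital algebras, Morita equivalence is the same as stable isomorphism \cite{BGR}.

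\begin{Corollary}\label{K0class}
Let $Y_1$ and $Y_2$ be nonempty and nowhere dense. If $K_0(A_1)$ and $K_0(A_2)$ are order isomorphic, then $A_1$ and $A_2$ are Morita equivalent. If the order isomorphism preserves $[1]$, then $A_1\cong A_2$.
\end{Corollary}

\begin{proof}
Let $B$ be $A_i$ or $A_i\otimes\K$. It is an $A\T$-algebra of real rank zero, and in particular it has stable rank one. So the set $\Sigma$ of classes of projections in $B$ is the order interval $[0,[1]]$ in the first case and $K_0(B)_+$ in the second.

Let $p\in B$ be a nonzero projection, and let $I$ be the ideal it generates. Then $I$ contains $C_0(J)$, respectively $C_0(J)\otimes\K$, for some open arc $J$. Since $[w]$ generates $K_1(B)$, the map $K_1(I)\to K_1(B)$ is onto. The inclusion of the full corner $pBp$ in $I$ induces an isomorphism on $K_1$ \cite{Br}. By stable rank one, every class in $K_1(pBp)$ comes from a unitary of $pBp$ \cite{Ri2}. Hence the graded dimension range of $B$ is
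\[
\{(0,0)\}\cup\big((\Sigma\setminus\{0\})\times K_1(B)\big).
\]
Since $K_1(B)\cong\Z$, the corollary follows from (E2).
\end{proof}

\section{Zero sets with interior points}

In this section all zero sets have interior points. For a bijection $h:E_1\to E_2$ and a string $\sigma$, put $h(\sigma)=\bigcup_{e\subset\sigma}h(e)$. Thus $h$ is continuous if, whenever $e_j\to\sigma$, the set $h(\sigma)$ is a string and $h(e_j)\to h(\sigma)$. Such a map may change the order of the segments inside $\sigma$.

A subhomogeneous algebra is determined by its spaces of matrix representations together with the actions of the unitary groups (see \cite{Ni}). The next lemma shows that in our setting the orbit spaces suffice.

\begin{Lemma}\label{unitaries}
Let $h:E_1\to E_2$ be a continuous bijection. Let $H=\ell^2(\mathbb N)$ or, if $h$ preserves length, $H=\C$. Then there are unitaries $W_e:\ell^2(e)\otimes H\to\ell^2(h(e))\otimes H$ such that
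\begin{equation}\label{W}
e_j\to\sigma\quad\Longrightarrow\quad W_{e_j}\to W_\sigma:=\bigoplus_{e\subset\sigma}W_e
\end{equation}
in norm, as operators from $H^{|\sigma|}$ to $H^{|h(\sigma)|}$.
\end{Lemma}

\begin{proof}
We use induction on the length. Suppose that $W_e$ is defined for $|e|<n$ and that (\ref{W}) holds for $|\sigma|<n$. Fix $m$. Let $P$ be the closure of $\{e:|e|=n,\ |h(e)|=m\}$ in the space of strings of length $n$. For $\sigma\in P$, the set $h(\sigma)$ is a string of length $m$. Let $P_0$ be the closed set of those $\sigma\in P$ which are not segments. On $P_0$ the unitary $W_\sigma:H^n\to H^m$ is already defined.

We claim that it is continuous there. Let $\sigma_j\to\sigma$ in $P_0$. Passing to a subsequence, we may write $\sigma_j=e_j^1\cup\dots\cup e_j^r$, where the positions occupied by $e_j^k$ in $\sigma_j$ and by $h(e_j^k)$ in $h(\sigma_j)$ do not depend on $j$. Then $e_j^k$ converges to the string $\sigma^k$ which occupies the same positions in $\sigma$, and $h(e_j^k)\to h(\sigma^k)$. Hence $h(\sigma_j)\to h(\sigma)$, and $h(\sigma^k)$ occupies the same positions in $h(\sigma)$ as $h(e_j^k)$ does in $h(\sigma_j)$. Since $|\sigma^k|<n$, we have $W_{e_j^k}\to W_{\sigma^k}$. Taking direct sums gives $W_{\sigma_j}\to W_\sigma$.

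Regard $P_0$ as a closed subset of $\T$. If it is empty, let $W$ be any constant unitary. Otherwise consider a complementary arc, with values $W'$ and $W''$ at its ends. Write $W''=W'e^{iK}$ with $K=K^*$ and $\|K\|\le\frac\pi2\|W'-W''\|$, and fill in the arc with the path $W'e^{itK}$. Only finitely many complementary arcs are longer than a given positive number, and $W$ is uniformly continuous on $P_0$. So the extension is continuous on $\T$. Its restriction to $P\setminus P_0$ defines $W_e$ for $|e|=n$ and $|h(e)|=m$. Doing this for every $m$ gives (\ref{W}) for $|\sigma|=n$.
\end{proof}

\begin{Theorem}\label{interior}
The following are equivalent:
\begin{enumerate}
\item[(1)] $A_1$ and $A_2$ are Morita equivalent;
\item[(2)] the spectra of $A_1$ and $A_2$ are homeomorphic;
\item[(3)] there is a bicontinuous bijection $h:E_1\to E_2$.
\end{enumerate}
If $h$ in (3) preserves length, then $A_1\cong A_2$.
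\end{Theorem}

\begin{proof}
It is clear that (1) implies (2). By Lemma \ref{reps}, a homeomorphism of the spectra is a bijection $h:E_1\to E_2$.

Suppose that $e_j\to\sigma$. Then the limits of $\pi_{e_j}$ in the spectrum are exactly the $\pi_e$ with $e\subset\sigma$. Indeed, if $e\subset\sigma$ and $\pi_e(a)\ne0$, then $\pi_{e_j}(a)\ne0$ for large $j$. If $e\not\subset\sigma$, then some $f\in C(\T)$ vanishes near $\sigma$ but not on $e$. The same description applies to any convergent subsequence of $h(e_j)$, so the limit string of that subsequence is $h(\sigma)$. By compactness, $h(e_j)\to h(\sigma)$. By symmetry, $h$ is bicontinuous.

Given (3), take the unitaries of Lemma \ref{unitaries}. By (\ref{W}) and the bicontinuity of $h$, a family $(b_e)$ satisfies (\ref{cont}) if and only if the family $b'_{h(e)}=W_eb_eW_e^*$ does. Lemma \ref{fields} gives $A_1\otimes\K(H)\cong A_2\otimes\K(H)$. This proves (1) and the last assertion.
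\end{proof}

The Elliott invariant of a unital $C^*$-algebra consists of $(K_0,K_{0+},[1],K_1)$, the simplex of tracial states, and the pairing of this simplex with $K_0$.

\begin{Proposition}\label{ell}
If the Elliott invariants of $A_1$ and $A_2$ are isomorphic, then there is a length preserving bicontinuous bijection $h:E_1\to E_2$.
\end{Proposition}

\begin{proof}
Since $A_i$ is subhomogeneous, its extreme tracial states are the normalized traces $\tau_e$ of the representations $\pi_e$. So the affine homeomorphism of the simplices gives a bijection $h$. By Corollary \ref{onto}, $\tau_e(K_0)=|e|^{-1}\Z$. Hence $h$ preserves length.

If $e_j\to\sigma$, then $\tau_{e_j}\to|\sigma|^{-1}\sum_{e\subset\sigma}|e|\tau_e$. Apply the affine homeomorphism and restrict to $C(\T)$. We find that the counting measures of the sets $h(e_j)$ converge weakly to the counting measure of $h(\sigma)$. So every convergent subsequence of $h(e_j)$ has limit $h(\sigma)$, and $h$ is continuous. The same argument applies to $h^{-1}$.
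\end{proof}

\begin{Proposition}\label{notAT}
The group $K_0(A_Y)$ does not separate the tracial states of $A_Y$. In particular, $A_Y$ does not have real rank zero. If $Y\ne\T$, then $A_Y$ is not an $A\T$-algebra.
\end{Proposition}

\begin{proof}
Since $A_\T=C(\T)$, we may assume that $Y\ne\T$. Let $n\ge2$ be the largest length of a segment. Then $D_{n-1}$ is a nonempty proper open set, and each of its points is the first point of a segment of length $n$. Let this point move to an end of a component of $D_{n-1}$. We obtain a continuous path $(\pi_t)_{0\le t\le1}$ of $n$-dimensional representations, which are irreducible and inequivalent for $t>0$, while $\pi_0$ is reducible. Their traces are distinct and agree on $K_0(A_Y)$.

Suppose that $A_Y$ is an inductive limit of circle algebras. Then $\pi_1$ is irreducible on one of them, and so it is a point evaluation there. Hence there is a homomorphism $\psi:M_n\to A_Y$ with $\pi_1\psi\ne0$. By continuity $\pi_0\psi(1)\ne0$. Then $\pi_0$ is irreducible, a contradiction.
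\end{proof}

\begin{Proposition}\label{angle}
For every irrational $\theta'$ sufficiently close to $\theta$, there is a closed set $Y'$ with $A_{\theta,Y}\cong A_{\theta',Y'}$.
\end{Proposition}

\begin{proof}
Choose a nonzero smooth function $g\ge0$ supported in $Y$. For small $|t|$, the map $\phi_t(x)=x+\theta+tg(x)$ is a diffeomorphism of $\T$. Choose $L$ such that any $L$ consecutive points of a rotation orbit meet $\{g>0\}$. Then $\sum_{j=0}^{L-1}g(\phi_t^jx)$ never vanishes, so it has a positive minimum. Hence the rotation number of $\phi_t$ is larger than $\theta$ for $t>0$ and smaller for $t<0$.

The rotation number is continuous in $t$, so every $\theta'$ near $\theta$ is the rotation number of some $\phi_t$. If $\theta'$ is irrational, Denjoy's theorem (see \cite[Section 12.1]{KH}) gives a homeomorphism $\kappa$ with $\kappa(\phi_tx)=\kappa(x)+\theta'$. In particular, $\kappa(x+\theta)=\kappa(x)+\theta'$ for $x\notin Y$. So the unitary $\delta_x\mapsto\delta_{\kappa(x)}$ carries $A_{\theta,Y}$ onto $A_{\theta',\kappa(Y)}$.
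\end{proof}

\section{Classification of the $C^*$-algebras $A_{\theta,\gamma}$}

For nowhere dense $Y$, let $\ell\in\Z^E$ be the length function. Let $\Gamma\subset\R\times\Z^E$ be the group generated by $(1,\ell)$ and $\{\theta\}\times\W$. Two lifts differ by an element of $C(Y,\Z)$, so
\begin{equation}\label{coset}
\W=c_F+\partial C(Y,\Z)=\{\nu:(\theta,\nu)\in\Gamma\}.
\end{equation}

\begin{Lemma}\label{split}
Let $Y$ be nonempty and nowhere dense. The map $g\mapsto(\tau(g),(r_e(g))_{e\in E})$ sends $K_0(A_Y)$ onto $\Gamma$, and its kernel $\Lambda$ is countable and free of rank $d-1$. There is a splitting $K_0(A_Y)\cong\Gamma\oplus\Lambda$ under which $[1]=((1,\ell),0)$ and
\[
K_0(A_Y)_+=\{0\}\cup\{((t,\nu),z):\ t>0,\ \nu\ge0\}.
\]
\end{Lemma}

\begin{proof}
By Theorem \ref{K} the range is $\Gamma$, and $\Lambda$ is the quotient by the constants of the group of $f\in C(Y,\Z)$ with $\partial f=0$. These are the functions which are constant on the intersection of $Y$ with each orbit, and they form a group of rank $d$.

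Every countable subgroup of a direct product of copies of $\Z$ is free \cite{Sp}. This applies to $\Lambda$, whose elements can be represented by functions vanishing at a fixed point. It also applies to $\Gamma_0=\{(t,\nu)\in\Gamma:t\in\Z\theta\}$. Since $\Gamma=\Z(1,\ell)\oplus\Gamma_0$, there is a section which sends $(1,\ell)$ to $[1]$. The positive cone is given by Theorem \ref{K}.
\end{proof}

An algebra $A_Y$ may have many faithful traces. Nevertheless $\tau$ is intrinsic when $Y$ is nowhere dense.

\begin{Lemma}\label{intrinsic}
Let $Y_1$ and $Y_2$ be nonempty and nowhere dense. Let $\alpha:K_0(A_1)\to K_0(A_2)$ be induced by a stable isomorphism. Then there are a bijection $h:E_1\to E_2$ and $\lambda>0$ such that
\[
r_{h(e)}\circ\alpha=r_e\quad(e\in E_1)\qquad\text{and}\qquad\tau\circ\alpha=\lambda\tau .
\]
\end{Lemma}

\begin{proof}
By Lemma \ref{reps}, the quotients of $A_i\otimes\K$ isomorphic to $\K$ are indexed by $E_i$. This gives $h$.

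Suppose that there are $e_j\in E_1$ with $|e_j|\to\infty$. Put $g_0=\alpha^{-1}[1]$, so that $\tau(g_0)>0$. By (\ref{rank}), $r_{e_j}(g)/|e_j|\to\tau(g)$ for all $g$. In particular $|h(e_j)|=r_{e_j}(g_0)\to\infty$. Therefore
\[
\tau(\alpha g)=\lim_j\frac{r_{h(e_j)}(\alpha g)}{|h(e_j)|}=\lim_j\frac{r_{e_j}(g)}{r_{e_j}(g_0)}=\frac{\tau(g)}{\tau(g_0)} .
\]
The case of unbounded lengths in $E_2$ is symmetric.

Now suppose that all lengths in $E_1$ and $E_2$ are at most $L$. Let $N_i=\bigcap_{e\in E_i}\ker r_e$, so that $\alpha(N_1)=N_2$. The segments lie in the closed nowhere dense set $\bigcup_{k=1}^L(Y_i+k\theta)$. Its complement contains arbitrarily short arcs $[a,b]$ whose ends lie in one orbit missing $Y_i$. By (\ref{rieffel}), $[p_{a,b}]\in N_i$. So $\tau(N_i)$ is dense in $\R$.

By Theorem \ref{K}, an element $q\in N_i$ is positive and nonzero if and only if $\tau(q)>0$. Thus the real homomorphisms $\tau$ and $\tau\circ\alpha$ have the same sign at each point of $N_1$. Hence $\tau\circ\alpha=\lambda\tau$ on $N_1$ for some $\lambda>0$.

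Let $g\in K_0(A_1)_+$. If $q\in N_1$ and $\tau(q)<\tau(g)$, then $q\le g$ by Theorem \ref{K}, and so $\lambda\tau(q)\le\tau(\alpha g)$. By density, $\lambda\tau(g)\le\tau(\alpha g)$. The same argument for $\alpha^{-1}$ gives equality. Positive elements generate $K_0(A_1)$, so the lemma follows.
\end{proof}

By (\ref{sym}), the restriction on the angles in the next theorem is only a normalization.

\begin{Theorem}\label{main}
Let $\theta_1,\theta_2\in(0,1/2)$ be irrational, and let $\gamma_1,\gamma_2\in C(\T)$ be arbitrary nonnegative functions, with zero sets $Y_1,Y_2$. The following are equivalent:
\begin{enumerate}
\item[(1)] $A_{\theta_1,\gamma_1}\cong A_{\theta_2,\gamma_2}$;
\item[(2)] the Elliott invariants of $A_{\theta_1,\gamma_1}$ and $A_{\theta_2,\gamma_2}$ are isomorphic;
\item[(3)] one of the following holds:
\begin{enumerate}
\item[(a)] $Y_1$ and $Y_2$ are nowhere dense, $\theta_1=\theta_2$, $d_1=d_2$, and there is a length preserving bijection $h:E_1\to E_2$ with $\W_2\circ h=\W_1$;
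\item[(b)] $Y_1$ and $Y_2$ have interior points, and there is a length preserving bicontinuous bijection $h:E_1\to E_2$.
\end{enumerate}
\end{enumerate}
\end{Theorem}

\begin{proof}
Clearly (1) implies (2). By Theorem \ref{AT} and Proposition \ref{notAT}, $K_0(A_i)$ separates the tracial states exactly when $Y_i$ is nowhere dense. So under any of the three conditions, either both sets have interior points or both are nowhere dense. In the first case the theorem follows from Proposition \ref{ell} and Theorem \ref{interior}.

Let both sets be nowhere dense. The conditions $Y_i=\emptyset$, $d_i=0$ and $K_1(A_i)\cong\Z^2$ are equivalent. So under any of the three conditions both sets are empty or neither is. If both are empty, the theorem is contained in \cite{Ri,PV}. Suppose that neither is.

By Corollary \ref{K0class}, (2) implies (1). If (a) holds, then $(t,\nu)\mapsto(t,\nu\circ h^{-1})$ maps $\Gamma_1$ onto $\Gamma_2$ and preserves $(1,\ell)$. By Lemma \ref{split} and Corollary \ref{K0class}, (1) holds.

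Finally assume (1), and take $\alpha$, $h$ and $\lambda$ from Lemma \ref{intrinsic}. Since $\alpha[1]=[1]$, we have $\lambda=1$ and $h$ preserves length. So $\Z+\Z\theta_1=\Z+\Z\theta_2$, which gives $\theta_1=\theta_2$. Also $\alpha(\Lambda_1)=\Lambda_2$, so $d_1=d_2$. The map $(t,\nu)\mapsto(t,\nu\circ h^{-1})$ sends $\Gamma_1$ onto $\Gamma_2$, and (\ref{coset}) gives $\W_2\circ h=\W_1$.
\end{proof}

\begin{Theorem}\label{morita}
The algebras $A_{\theta_1,\gamma_1}$ and $A_{\theta_2,\gamma_2}$ are Morita equivalent if and only if one of the following holds:
\begin{enumerate}
\item[(a)] $Y_1$ and $Y_2$ are nowhere dense, $d_1=d_2$, and there are a bijection $h:E_1\to E_2$ and $\lambda>0$ such that $(t,\nu)\mapsto(\lambda t,\nu\circ h^{-1})$ maps $\Gamma_1$ onto $\Gamma_2$;
\item[(b)] $Y_1$ and $Y_2$ have interior points, and there is a bicontinuous bijection $h:E_1\to E_2$.
\end{enumerate}
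\end{Theorem}

\begin{proof}
Real rank zero and $K_1$ are preserved by stable isomorphism, so we have the same three cases as before. If both sets have interior points, use Theorem \ref{interior}. If both are empty, (a) is Rieffel's criterion \cite{Ri}. If both are nonempty and nowhere dense, (a) is necessary by Lemmas \ref{split} and \ref{intrinsic}, and sufficient by Lemma \ref{split} and Corollary \ref{K0class}.
\end{proof}

Theorems \ref{AT} and \ref{main}, together with Propositions \ref{notAT} and \ref{angle}, give the first result stated in the introduction.

\begin{Corollary}\label{dichotomy}
The following are equivalent:
\begin{enumerate}
\item[(1)] $Y$ is nowhere dense;
\item[(2)] $A_{\theta,\gamma}$ has real rank zero;
\item[(3)] $A_{\theta,\gamma}$ is an $A\T$-algebra and $\gamma\ne0$;
\item[(4)] if $\theta'$ is irrational and $A_{\theta,\gamma}\cong A_{\theta',\gamma'}$, then $\theta'=\pm\theta$ modulo $\Z$.
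\end{enumerate}
\end{Corollary}

\begin{Corollary}
Let $\theta_1,\theta_2\in(0,1/2)$. Suppose that $E_1$ and $E_2$ are finite, as is the case when $\gamma_1$ and $\gamma_2$ have finitely many zeros. Let $\#Y_i\in\{0,1,\dots,\infty\}$ be the number of zeros of $\gamma_i$.
\begin{enumerate}
\item[(1)] $A_1\cong A_2$ if and only if $\theta_1=\theta_2$, $\#Y_1=\#Y_2$, and $E_1$ and $E_2$ contain the same number of segments of each length.
\item[(2)] $A_1$ and $A_2$ are Morita equivalent if and only if $\theta_1$ and $\theta_2$ lie in one ${\rm GL}(2,\Z)$-orbit, $\#Y_1=\#Y_2$, and $\#E_1=\#E_2$.
\end{enumerate}
\end{Corollary}

\begin{proof}
If $E$ is finite, then $Y$ is nowhere dense, and hence totally disconnected. The finite graph with edges $\{e^-,e^+\}$ is a union of paths. So $\partial:C(Y,\Z)\to\Z^E$ is onto. It follows that $\W=\Z^E$, $\Gamma=(\Z+\Z\theta)\times\Z^E$ and $d=\#Y-\#E$. Finally, the groups $\Z+\Z\theta_i$ are proportional exactly when the angles lie in one ${\rm GL}(2,\Z)$-orbit \cite{Ri}.
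\end{proof}

\section{Examples}

In Theorem \ref{main}, the coset $\W$ cannot be replaced by the subgroup $\partial C(Y,\Z)$.

\begin{Example}
Fix $\theta\in(0,1/2)$. Choose distinct positive integers $n_j$ and integers $m_j$ such that $\ep_j=n_j\theta-m_j$ is within $2^{-j}$ of $(-1)^j/j$. The series $\sum\ep_j$ converges conditionally. So for every $k\in\Z$ there is a permutation $\rho$ with $\sum_j\ep_{\rho(j)}=k$. Put
\[
Y^{(k)}=\{0\}\cup\{(n_{\rho(1)}+\dots+n_{\rho(j)})\theta:\ j\ge1\}.
\]
This is a sequence in one orbit which starts at $0$ and converges to $0$. For every $k$ we have $d=1$, and the segments are $e_1,e_2,\dots$, with $|e_j|=n_j$. Also for every $k$, the group $\partial C(Y^{(k)},\Z)$ consists of the finitely supported functions with sum zero.

For any lift $F$ we have $c_F(e_j)-m_j=\ep_j-\partial F(e_j)$. Summing in the order $\rho$, we see that these integers are almost all zero and that
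\[
\sum_j\big(c_F(e_j)-m_j\big)=k .
\]
The lengths are distinct, so there is only one length preserving bijection between the segments of two of these sets. By Theorem \ref{main}, the algebras $A_{\theta,Y^{(k)}}$, $k\in\Z$, are pairwise non-isomorphic.
\end{Example}

In the simple case the algebra remembers only the number of points of $Y$. At the other extreme it can remember everything that (\ref{sym}) allows.

\begin{Proposition}
Let $Y_1$ be nonempty and nowhere dense, and suppose that the pairs $(e^-,e^+)$, $e\in E_1$, are dense in $Y_1\times Y_1$. Then $A_{\theta,Y_1}\cong A_{\theta,Y_2}$ if and only if $Y_2=a\pm Y_1$ for some $a\in\T$. For every irrational $\theta$ there is a Cantor set $Y_1$ with this density property.
\end{Proposition}

\begin{proof}
One implication is (\ref{sym}). Conversely, suppose that the algebras are isomorphic. Then $Y_2$ is nonempty and nowhere dense. Restrict $\alpha$ in Lemma \ref{intrinsic} to $\ker\tau$. We get an isomorphism $\beta:C(Y_1,\Z)/\Z\to C(Y_2,\Z)/\Z$ with $\partial(\beta f)(h(e))=\partial f(e)$, where $h$ preserves length.

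Given $x\ne y$ in $Y_1$, choose $e_j$ with $(e_j^-,e_j^+)\to(x,y)$. Let $(a,b)$ be a limit point of $(h(e_j)^-,h(e_j)^+)$. Then
\[
b-a=y-x\quad\text{and}\quad(\beta f)(b)-(\beta f)(a)=f(y)-f(x)\quad\text{for all }f .
\]
Fix $x$, and denote this pair by $(a_y,b_y)$. For distinct $y,z\ne x$, compare these identities with the one for the pair $(y,z)$. Since $Y_2$ is totally disconnected, the measure $\delta_{b_z}-\delta_{a_z}-\delta_{b_y}+\delta_{a_y}$ must be a difference of two point masses. Hence $a_y=a_z$ or $b_y=b_z$.

A family of pairs, any two of which share a coordinate, has a constant coordinate. If $a_y=a$ for all $y$, put $\kappa(y)=a+y-x$. If $b_y=b$ for all $y$, put $\kappa(y)=b-y+x$. In both cases $\kappa(Y_1)\subset Y_2$, and $(\beta f)\circ\kappa=\pm f$ modulo constants. If $\kappa(Y_1)\ne Y_2$, the indicator function of a nonempty clopen set missing $\kappa(Y_1)$ would be a nonzero element $\beta f$ with $f=0$. So $\kappa(Y_1)=Y_2$.

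For existence, we construct increasing finite sets $P_j$ and increasing open sets $O_j$ with $P_j\cap\overline{O_j}=\emptyset$, starting from $P_1=\{0\}$ and $O_1=\emptyset$. At step $j$ we treat one pair $(x,y)\in P_j^2$. Choose $x'$ in an orbit missing $P_j$, and $y'=x'+n\theta$ with $n>j$, so that $x',y'\notin\overline{O_j}$ and they are within $1/j$ of $x,y$. Add $x',y'$ to $P_j$. Add to $O_j$ small neighborhoods of the points $x'+k\theta$, $0<k<n$. Arrange that every pair is treated infinitely often.

The closure $Y_1$ of $\bigcup_jP_j$ misses every $O_j$, so each chosen pair $(x',y')$ is of the form $(e^-,e^+)$. Thus $Y_1$ has the density property and is perfect. It has arbitrarily long segments, so it is nowhere dense by Lemma \ref{reps}.
\end{proof}

The relations (\ref{rel}) also make sense for rational $\theta$. We do not classify those algebras, but the following example shows that the Elliott invariant does not do so.

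\begin{Example}
Let $\theta=1/2$, and let $\gamma$ have three zeros, no two of them antipodal. We regard $\gamma$ as a function of $z=e^{2\pi ix}$. The elements $w^2$ and $X^2$ are central, and the irreducible representations are
\[
w\mapsto\begin{pmatrix}z&0\\0&-z\end{pmatrix},\qquad X\mapsto\begin{pmatrix}0&b\\a&0\end{pmatrix},\qquad |a|^2=\gamma(z),\quad|b|^2=\gamma(-z).
\]
They are classified by $z^2$ and $\zeta=ab$. So the algebra is $2$-homogeneous, with spectrum $\Omega=\{(z^2,\zeta):|\zeta|^2=\gamma(z)\gamma(-z)\}$. This is a cycle of three $2$-spheres joined at their poles. Since $H^3(\Omega,\Z)=0$, the algebra is the endomorphism algebra of a rank two vector bundle $\xi$. Twisting by a line bundle, we may assume that $c_1(\xi)\in\{0,1\}^3$. An entry is $0$ exactly when the algebra bundle is trivial on the corresponding sphere.

Each sphere is described by letting $z$ run through an arc. The normalizations $a>0$ and $b>0$ trivialize the algebra bundle where $\gamma(z)\ne0$ and where $\gamma(-z)\ne0$, respectively. They differ by conjugation with ${\rm diag}(1,\zeta/|\zeta|)$, which generates $\pi_1(PU(2))$. So the entry is $1$ exactly when $\gamma(z)$ vanishes at one end of the arc and $\gamma(-z)$ at the other. The zero sets $\{0,\frac1{10},\frac15\}$ and $\{0,\frac13,\frac23\}$ in $\R/\Z$ give $c_1(\xi)=(0,0,1)$ and $c_1(\xi)=(1,1,1)$. A homeomorphism of $\Omega$ permutes the spheres, so the two algebras are not isomorphic.

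In both cases, rank and first Chern class identify $K_0$ with $\Z\oplus\Z^3$. The nonzero positive elements are those of positive rank, and $[1]=(2,c_1(\xi))$. Moreover $K_1=\Z$. The tracial states are the probability measures on $\Omega$, and each of them pairs with $K_0$ by half the rank. An element of ${\rm GL}(3,\Z)$ sends $(0,0,1)$ to $(1,1,1)$, so the two Elliott invariants are isomorphic.
\end{Example}

\end{document}
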